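# Product sets in difference sets of finitely generated amenable groups, with uniform bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergelson and Rodríguez-Martín proved that if $A$ has positive density in a finitely generated nilpotent group, or in one of several explicit amenable groups, then $AA^{-1}$ contains $BB$ for a set $B$ of positive density. We prove this for every finitely generated amenable group, with a lower bound on the density of $B$ that depends only on the density of $A$ and the number of generators. The same bound holds for arbitrary direct sums of $r$-generated amenable groups. We also show that extending the result to all amenable groups, or improving the order of the tower height in our bound, would solve the clique-difference problem of Alon and Gowers.

## 1. Introduction

Groups are countable, possibly finite. A *system* is an action $(T_g)_{g\in G}$ by measure-preserving maps of a probability space $(X,\mu)$. For amenable $G$ and $0<\alpha\le1$, put
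$$
L_G(Y)=\lim_{\ell\to\infty}\frac1{|F_\ell|}\sum_{g\in F_\ell}\mu(Y\cap T_g^2Y),
\qquad
\delta_G(\alpha)=\inf_{\mu(Y)\ge\alpha}L_G(Y),
$$
where the infimum is over all systems. Bergelson and Rodríguez-Martín [BR] proved that the limit exists and is the same for all left and right Følner sequences $F=(F_\ell)$. They say that $G$ has *symmetric averaging recurrence* (SAR) if $\delta_G(\alpha)>0$ for all $\alpha>0$.

Write $\overline d_F$ for upper density along $F$, and $d_l^*$ for left upper Banach density. The link with product sets is the following result [BR, §§2–3].

**(T)** For every system, set $Y$ and Følner sequence $F$, there is $B\subseteq G$ with $\overline d_F(B)\ge L_G(Y)$ and $BB\subseteq\{g:\mu(Y\cap T_gY)>0\}$. For every $A\subseteq G$, one can choose the system and $Y$ so that $\mu(Y)=d_l^*(A)$ and this set of returns lies in $AA^{-1}$.

### Previous results

Extending Bergelson's theorem for $\mathbb Z$ [Be], the paper [BR] proves these bounds.

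| Group $G$ | Lower bound for $\delta_G(\alpha)$ |
|---|---|
| abelian | $\alpha^2$ |
| finitely generated nilpotent | $\lambda_G\alpha^2$, with $\lambda_G>0$ depending on $G$ |
| $N\rtimes K$, $N$ abelian | $\delta_K(\alpha)^2$ |
| $\mathrm{UT}_n(R)$, $R$ a commutative ring | $\alpha^{2^{n-1}}$ |
| $\mathrm{GL}_n(Q)$, $Q$ an infinite algebraic extension of $\mathbb F_p$ | $\alpha^2/n!$ |

Its main question is whether $L_G(Y)>0$ for every amenable $G$ and every $Y$ of positive measure. According to [BR], X. Luo independently proved the convergence theorem and obtained a partial answer to this question. I have not had access to Luo's preprint, so my comparisons are with [BR], and I cannot exclude some overlap with Luo's work.

### New results

Say that $G$ has **commuting rank at most $r$** if every finite subset of $G$ lies in a subgroup generated by finitely many pairwise commuting subgroups, each generated by at most $r$ elements. Abelian groups have commuting rank at most $1$. Every $r$-generated group, and every direct sum of $r$-generated groups, has commuting rank at most $r$.

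Let $\operatorname{tow}_0(x)=x$ and $\operatorname{tow}_{k+1}(x)=2^{\operatorname{tow}_k(x)}$. For $r\ge1$ and a sufficiently large absolute constant $C$, put
$$
\tau(r,\alpha)=1/\operatorname{tow}_{\lceil C\log(2/\alpha)\rceil}(r).
$$

**Theorem 1.** *Let $G$ be an amenable group of commuting rank at most $r$, for example any $r$-generated amenable group. Then*
$$
\delta_G(\alpha)\ge\tau(r,\alpha).
$$
*Consequently, if $d_l^*(A)\ge\alpha$ and $F$ is any left or right Følner sequence, there is $B\subseteq G$ with*
$$
\overline d_F(B)\ge\tau(r,\alpha)\qquad\text{and}\qquad BB\subseteq AA^{-1}.
$$

This removes nilpotency and makes the bound independent of the group. The method also strengthens the results of [BR] on matrix groups.

**Theorem 2.**

1. *For every $n$ and every countable associative ring $R$, we have $\delta_{\mathrm{UT}_n(R)}(\alpha)\ge\tau(1,\alpha)$.*
2. *If $G$ is locally finite and its finite $2$-subgroups are $r$-generated, then $\delta_G(\alpha)\ge\tau(r,\alpha)$. This applies, with $r=2n$, to every locally finite subgroup of $\mathrm{GL}_n$ over a field of characteristic other than $2$.*
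3. *If $Q$ is an infinite algebraic extension of a finite field, then $\delta_{\mathrm{GL}_n(Q)}(\alpha)\ge\alpha^2$.*

On a subgroup of finite index we nearly recover the abelian bound.

**Theorem 3.** *Let $G$ be amenable, let $Y$ be a set in a $G$-system, and let $\varepsilon>0$. In each of the following cases there is a normal subgroup $H$ of finite index with $L_H(Y)\ge\mu(Y)^2-\varepsilon$.*

1. *$G$ is $r$-generated. Here $[G:H]$ is bounded in terms of $r$ and $\varepsilon$ only.*
2. *$G$ has countably many subgroups of finite index, or all its conjugacy classes are finite, or it is a direct sum of finitely generated groups.*

*In particular, $L_G(Y)>0$ for all these groups whenever $\mu(Y)>0$.*

**I do not settle the question for all amenable groups.** Also, for a fixed nilpotent group and small $\alpha$, the bound $\lambda_G\alpha^2$ is larger than $\tau(r,\alpha)$. The last theorem accounts for both limitations.

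Let $d_{\mathcal K}(n)$ be the largest density of a family of graphs on $[n]$ in which no symmetric difference of two members is a clique on at least two vertices. Averaging over the edges at one vertex shows that $d_{\mathcal K}(n)$ is nonincreasing. Let $\kappa$ be its limit. Whether $\kappa=0$ is an open problem of Alon and Gowers, and a weak case of the density polynomial Hales–Jewett conjecture [Al, DDT]. See [Ze] for related links between that conjecture and recurrence.

**Theorem 4.**

1. *For the free solvable group $G$ of rank $3$ and derived length $3$, we have $\liminf_{\alpha\to0}\delta_G(\alpha)/\alpha^p=0$ for every $p<4$.*
2. *There is an explicit group $\Gamma$, of nilpotency class $2$ and exponent $4$, such that a positive answer to the question of [BR] for $\Gamma$ implies $\kappa=0$.*
3. *If $\kappa>0$, then for all $r\ge2$ and $k\ge1$ some finite $r$-generated group $G$ satisfies $\delta_G(\kappa^k)\le1/\operatorname{tow}_k(r)$.*

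Thus a bound $\lambda_G\alpha^2$ is false for general finitely generated amenable groups. Moreover, either $\kappa=0$, or Theorem 1 is optimal up to the value of $C$.

The main step is Theorem 8, which reduces SAR to the quotients of $G$ detected by representations of bounded dimension. It uses an energy increment in the style of strong regularity [AFKS], with logarithmically many steps as in Fox's removal lemma [Fo]. Discarding representations of large dimension is familiar from Gowers's quasirandom groups [Go]. Independence of the number of direct summands comes from reverse hypercontractivity.

## 2. Preliminaries

For a system, let $U_gf=f\circ T_g^{-1}$. We use the following facts about an amenable group $G$. The first three are in [BR, Appendix A].

**(F1)** In any unitary representation $U$, the averages $|F_\ell|^{-1}\sum_{g\in F_\ell}U_g^2$ converge to an operator $M_G$ that does not depend on $F$. Convergence is strong for right Følner sequences and weak for left Følner sequences.

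Replacing $F_\ell$ by $F_\ell^{-1}$ shows that $M_G$ is self-adjoint. It preserves every closed invariant subspace, and $L_G(Y)=\langle1_Y,M_G1_Y\rangle$.

**(F2)** Let $U$ be irreducible. If it is infinite-dimensional, then $M_G=0$. Otherwise $M_G=\int_KV^2\,dV$, where $K=\overline{U(G)}$ carries Haar probability measure.

**(F3)** For every unit vector $v$ there are a probability space $(\Omega,\sigma)$, irreducible unitary representations $U^\omega$ and unit vectors $\xi_\omega$ such that
$$
\langle v,U_gv\rangle=\int\langle\xi_\omega,U^\omega_g\xi_\omega\rangle\,d\sigma(\omega)\qquad(g\in G),
$$
with measurable integrands.

**(F4)** If $H$ has finite index, then $(F_\ell\cap H)$ is eventually a Følner sequence in $H$, and $|F_\ell\cap H|/|F_\ell|\to1/[G:H]$ [BR, §5]. Hence $L_G(Y)\ge L_H(Y)/[G:H]$.

**(F5)** If $U(G)$ is abelian, then $g\mapsto U_g^2$ is a representation. By the mean ergodic theorem, $M_G$ is the orthogonal projection onto its fixed vectors.

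**(F6)** If $N$ is abelian and $K$ is amenable, then $\delta_{N\rtimes K}\ge\delta_K^2$ [BR, §6].

For an integer $D\ge1$, let $N_D=N_D(G)$ be the intersection of the kernels of all unitary representations of $G$ of dimension at most $D$. These normal subgroups decrease with $D$.

**Lemma 5.** *Let $U$ be a unitary representation of an amenable group $G$.*

*(a) $\langle v,M_Gv\rangle\ge-\frac12\|v\|^2$ for every $v$.*

*(b) If $v$ is orthogonal to all $N_D$-fixed vectors, then $|\langle v,M_Gv\rangle|\le\|v\|^2/D$.*

*(c) If $U$ factors through $G/N$, then $M_G=M_{G/N}$. Hence $\delta_{G/N}\ge\delta_G$.*

*(d) If every finite subset of $G$ lies in a subgroup $H$ with $\delta_H(\alpha)\ge\delta$, then $\delta_G(\alpha)\ge\delta$.*

*Proof.* In an irreducible representation of finite dimension $d$, the integral in (F2) commutes with $K$. It therefore equals $(\nu/d)I$, where $\nu=\int_K\operatorname{tr}(V^2)\,dV\in\{-1,0,1\}$ is the Frobenius–Schur indicator. If $d=1$, then $\nu\in\{0,1\}$.

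Let $\|v\|=1$. By (F3) and dominated convergence,
$$
\langle v,M_Gv\rangle=\int\langle\xi_\omega,M_G\xi_\omega\rangle\,d\sigma(\omega).\tag{1}
$$
The integrand is $\nu/d$ in finite dimension and $0$ in infinite dimension. This proves (a).

For (b), average (F3) over a Følner sequence of $N_D$. The mean ergodic theorem gives $0=\int\|P_\omega\xi_\omega\|^2\,d\sigma$, where $P_\omega$ projects onto the $N_D$-fixed vectors. If $\dim U^\omega\le D$, then $P_\omega=I$. So $\dim U^\omega>D$ almost everywhere, and (1) gives (b).

For (c), apply (F3) to $G/N$. By (F2), the integrand in (1) is the same for $G$ and for $G/N$.

For (d), enumerate $G$ as $g_1,g_2,\dots$ and fix $Y$ with $\mu(Y)\ge\alpha$. Inside a suitable subgroup containing $g_1,\dots,g_\ell$, choose a finite set $F_\ell$ such that $|g_jF_\ell\triangle F_\ell|\le|F_\ell|/\ell$ for $j\le\ell$, and such that the average of $\mu(Y\cap T_g^2Y)$ over $F_\ell$ is at least $\delta-1/\ell$. Then $(F_\ell)$ is a left Følner sequence in $G$. ∎

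We use Jordan's theorem in the following form [CR, §36]: every finite subgroup of $\mathrm U(D)$ has an abelian normal subgroup of index at most $J(D):=(4D)^{2D^2}$. Let $G^{[J]}$ be the intersection of all normal subgroups of $G$ of index at most $J$. It is a characteristic subgroup.

**Lemma 6.** *Let $G$ be amenable and $J=J(D)$. Then $[G^{[J]},G^{[J]}]\subseteq N_D(G)$. If $G$ is $r$-generated, then*
$$
[G:G^{[J]}]\le m(r,D):=J^{(J!)^r}.
$$

*Proof.* Let $\pi:G\to\mathrm U(D)$ be a homomorphism and $K=\overline{\pi(G)}$. By the Tits alternative [Ti], a complex linear group with no nonabelian free subgroup is virtually solvable. So the identity component $S$ of $K$ is compact, connected and solvable, hence a torus.

Let $t=|K/S|$, and write $S[t]$ for the $t$-torsion of $S$. The extension class in $H^2(K/S,S)$ is killed by $t$. Since $S$ is divisible, this class comes from $H^2(K/S,S[t])$. Hence $K=ES$ for some finite subgroup $E$.

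The finite groups $K_j=E\,S[j!]$ increase and have dense union in $K$. Each has an abelian normal subgroup of index at most $J$, and such a subgroup of $K_{j+1}$ meets $K_j$ in another one. By König's lemma we can choose these subgroups compatibly. The closure of their union is an abelian normal subgroup of $K$ of index at most $J$. Its preimage contains $G^{[J]}$, so $\pi(G^{[J]})$ is abelian. This proves the first claim.

Each normal subgroup of index at most $J$ is the kernel of a homomorphism to the symmetric group on $J$ letters. An $r$-generated group has at most $(J!)^r$ such homomorphisms, which gives the second claim. ∎

## 3. Reduction to representations of bounded dimension

Lemma 5(b) lets us replace $G$ by $G/N_D$ at the cost of an error $1/D$. This alone is not enough, because the available lower bound for $G/N_D$ is far smaller than $1/D$. We therefore work with two scales. The next lemma bounds the contribution between the scales by half of the main term, however small that term is.

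**Lemma 7.** *Let $\mu(Y)\ge\alpha$, and let $\mathcal A\subseteq\mathcal A'$ be $G$-invariant $\sigma$-algebras. Put $u=\mathbb E(1_Y\mid\mathcal A)$ and $u'=\mathbb E(1_Y\mid\mathcal A')$. Suppose that*

- *$\|u'\|_2^2\le\frac54\|u\|_2^2$, and*
- *$|\langle v,M_Gv\rangle|\le\eta\|v\|_2^2$ whenever $\mathbb E(v\mid\mathcal A')=0$.*

*Then there is $Z\in\mathcal A$ with $\mu(Z)\ge\alpha^2/4$ and*
$$
L_G(Y)\ge\frac{\alpha^2}{8}L_G(Z)-\eta.
$$

*Proof.* Let $s=\mathbb E((u'-u)^2\mid\mathcal A)$ and
$$
Z=\{s\le u^2/2\}\cap\{u\ge\alpha/2\}.
$$
We have $\int s=\|u'\|_2^2-\|u\|_2^2\le\frac14\|u\|_2^2$. So the integral of $u^2$ over $\{s>u^2/2\}$ is at most $\frac12\|u\|_2^2$. Its integral over $\{u<\alpha/2\}$ is at most $\alpha^2/4$. Since $0\le u\le1$ and $\|u\|_2\ge\alpha$,
$$
\mu(Z)\ge\int_Zu^2\ge\tfrac12\|u\|_2^2-\tfrac14\alpha^2\ge\tfrac14\alpha^2.
$$

Write $1_{Y\cap Z}=a+b+c$, where
$$
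a=u1_Z,\qquad b=(u'-u)1_Z,\qquad c=(1_Y-u')1_Z.
$$
Because $Z\in\mathcal A$, these functions lie in the mutually orthogonal invariant subspaces $L^2(\mathcal A)$, $L^2(\mathcal A')\ominus L^2(\mathcal A)$ and $L^2(\mathcal A')^\perp$, respectively. As $\|c\|_2\le1$,
$$
L_G(Y)\ge L_G(Y\cap Z)\ge\langle a,M_Ga\rangle+\langle b,M_Gb\rangle-\eta.
$$

By the definition of $Z$, we have $\mathbb E(b^2\mid\mathcal A)=s1_Z\le a^2/2$. Conditional expectation onto $\mathcal A$ commutes with each $U_h$. The conditional Cauchy–Schwarz inequality therefore gives, for every $h\in G$,
$$
|\langle b,U_hb\rangle|
\le\int\mathbb E(b^2\mid\mathcal A)^{1/2}\;U_h\big(\mathbb E(b^2\mid\mathcal A)^{1/2}\big)\,d\mu
\le\tfrac12\langle a,U_ha\rangle.
$$
Taking $h=g^2$ and averaging gives $\langle b,M_Gb\rangle\ge-\frac12\langle a,M_Ga\rangle$. Finally, $a\ge\frac\alpha21_Z$, so $\langle a,M_Ga\rangle\ge\frac{\alpha^2}4L_G(Z)$. ∎

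**Theorem 8.** *Let $G$ be amenable, and suppose that $\delta_{G/N_D}(\alpha^2/4)\ge\gamma_D>0$ for every $D$. Define*
$$
D_0=1,\qquad D_{i+1}=\max\Big(D_i,\Big\lceil\frac{16}{\alpha^2\gamma_{D_i}}\Big\rceil\Big),
$$
*and let $k$ be the least integer with $(5/4)^k\alpha^2>1$. Then $\delta_G(\alpha)\ge1/D_k$. In particular, $G$ has SAR if and only if every $G/N_D$ has SAR.*

*Proof.* Let $\mu(Y)\ge\alpha$, and let $\mathcal A_i$ be the $\sigma$-algebra of $N_{D_i}$-invariant sets. These $\sigma$-algebras increase and are $G$-invariant. The numbers $e_i=\|\mathbb E(1_Y\mid\mathcal A_i)\|_2^2$ lie in $[\alpha^2,1]$, so $e_{i+1}\le\frac54e_i$ for some $i<k$.

By Lemma 5(b), Lemma 7 applies to $\mathcal A_i\subseteq\mathcal A_{i+1}$ with $\eta=1/D_{i+1}$. The resulting set $Z$ belongs to the factor system on the orbit space of $N_{D_i}$, on which $G/N_{D_i}$ acts. By Lemma 5(c), $L_G(Z)\ge\gamma_{D_i}$. Therefore
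$$
L_G(Y)\ge\frac{\alpha^2\gamma_{D_i}}8-\frac1{D_{i+1}}\ge\frac1{D_{i+1}}\ge\frac1{D_k}.
$$
The "only if" direction is Lemma 5(c). ∎

**Corollary 9.** *Suppose that, for an absolute integer constant $c_0$,*
$$
\delta_{G/N_D}(\beta)\ge1/\operatorname{tow}_{c_0}\big(\max(r,D,1/\beta)\big)\qquad(D\ge1,\ 0<\beta\le\tfrac14).\tag{2}
$$
*Then $\delta_G(\alpha)\ge\tau(r,\alpha)$, provided $C$ is large enough in terms of $c_0$.*

*Proof.* Take $\gamma_D$ to be the right side of (2) with $\beta=\alpha^2/4$, and put $x_i=\max(r,D_i,4/\alpha^2)$. Then
$$
x_{i+1}\le4x_i\operatorname{tow}_{c_0}(x_i)+1\le\operatorname{tow}_{c_0+2}(x_i).
$$
Also $x_0\le\operatorname{tow}_j(r)$ for $j=\lceil\log_2(4/\alpha^2)\rceil$. So $D_k\le\operatorname{tow}_{(c_0+2)k+j}(r)$, and both $k$ and $j$ are $O(\log(2/\alpha))$. ∎

## 4. Proof of Theorem 1

We use this consequence of Borell's reverse hypercontractive inequality [Bo], proved in [MORSS, §3].

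**(RH)** Let $0\le\rho<1$. Let $s$ be uniform in $\{\pm1\}^n$, and obtain $t$ by flipping each coordinate of $s$ independently with probability $(1-\rho)/2$. If $\Sigma,\Sigma'\subseteq\{\pm1\}^n$ both have density $\beta$, then
$$
\mathbb P(s\in\Sigma,\ t\in\Sigma')\ge\beta^{2/(1-\rho)}.
$$

**Proposition 10.** *Suppose that $G$ is generated by pairwise commuting subgroups $G_1,\dots,G_n$, and that each $G_i$ has an abelian subgroup $C_i$ of index at most $m$. Then $\delta_G(\alpha)\ge\alpha^{2m+2}$, independently of $n$.*

*Proof.* By Lemma 5(c), we may assume $G=G_1\times\dots\times G_n$. Let $\mu(Y)\ge\alpha$ and put $c=1/(m+1)$.

*Step 1: separating the abelian parts.* Choose two-sided Følner sequences $(F_{i,\ell})_\ell$ in $G_i$. Replacing each set by its union with its inverse, we may assume that the sets are symmetric. By (F4), $|F_{i,\ell}\cap C_i|\ge c|F_{i,\ell}|$ for large $\ell$. Hence
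$$
\operatorname{unif}(F_{i,\ell})=c\operatorname{unif}(F_{i,\ell}\cap C_i)+(1-c)\lambda_{i,\ell},
$$
where $\lambda_{i,\ell}$ is a finitely supported probability measure on $G_i$ that is invariant under inversion.

Let $P_i=M_{C_i}$. By (F5), this is the conditional expectation onto the sets invariant under all squares of elements of $C_i$. By (F1), the contractions
$$
R_{i,\ell}=cP_i+(1-c)\sum_b\lambda_{i,\ell}(b)U_b^2
$$
converge strongly to $M_{G_i}$. Averaging over $\prod_iF_{i,\ell}$ shows that $M_G=\prod_iM_{G_i}$. So $\prod_iR_{i,\ell}\to M_G$ strongly.

Fix a large $\ell$. Choose independent elements $b_i$ with laws $\lambda_{i,\ell}$. Independently choose $S\subseteq[n]$ by including each index with probability $1-c$. Put
$$
b_S=\prod_{i\in S}b_i,\qquad P=\prod_{i\notin S}P_i,\qquad Z=Y\cap T_{b_S}^2Y.
$$
Operators with different indices commute. Thus $P$ is an orthogonal projection that preserves positivity and fixes constants, and
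$$
\Big\langle1_Y,\prod_iR_{i,\ell}1_Y\Big\rangle
=\mathbb E\langle1_Y,PU_{b_S}^21_Y\rangle
\ge\mathbb E\langle1_Z,P1_Z\rangle
\ge\big(\mathbb E\,\mu(Z)\big)^2.\tag{3}
$$

*Step 2: passing to a Boolean cube.* For $s\in\{\pm1\}^n$ write $b^s=\prod_ib_i^{s_i}$. For $x\in X$ let
$$
\Sigma_{b,x}=\{s:x\in T_{b^s}Y\},
$$
and let $\beta_{b,x}$ be its density in the cube. Then $\int\beta_{b,x}\,d\mu(x)=\mu(Y)$.

Take an independent uniform $s$, and let $s'$ be $s$ with the signs in $S$ flipped. Then $(b^s)^{-1}b^{s'}=\prod_{i\in S}b_i^{-2s_i}$. Since each $\lambda_{i,\ell}$ is symmetric, this element has the same law as $b_S^2$. Therefore
$$
\mathbb E\,\mu(Z)=\mathbb E_b\int\mathbb P_{s,s'}\big(s,s'\in\Sigma_{b,x}\big)\,d\mu(x).
$$
The vector $-s'$ differs from $s$ in each coordinate independently with probability $c\le\frac12$. Apply (RH) with $\rho=1-2c$ to $\Sigma_{b,x}$ and $-\Sigma_{b,x}$, and then apply Jensen's inequality:
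$$
\mathbb E\,\mu(Z)\ge\mathbb E_b\int\beta_{b,x}^{\,1/c}\,d\mu(x)\ge\alpha^{m+1}.
$$
Substitute this into (3) and let $\ell\to\infty$. ∎

**Proof of Theorem 1.** By Lemma 5(d), we may assume that $G$ is generated by pairwise commuting $r$-generated subgroups $G_1,\dots,G_n$. Restricting representations shows that $N_D(G_i)\subseteq N_D(G)$. By Lemma 6, the image of each $G_i$ in $G/N_D(G)$ has an abelian subgroup of index at most $m(r,D)$. Proposition 10 gives
$$
\delta_{G/N_D}(\beta)\ge\beta^{2m(r,D)+2}.
$$
The reciprocal of the right side is built from $r$, $D$ and $1/\beta$ by a fixed number of sums, products, powers and factorials. So (2) holds with an absolute $c_0$, and Corollary 9 applies. The statement about $BB$ follows from (T). ∎

## 5. Proof of Theorem 2

**Part 1.** Let $G=\mathrm{UT}_n(R)$, and write $x_{ij}(s)$ for the elementary matrices. Given $D$, let $b$ be the least integer with $2^b>D$. We claim that
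$$
x_{ij}(st)\in N_D\qquad\text{whenever }s,t\in R\text{ and }j-i>b.\tag{4}
$$

Put $z=x_{ij}(st)$, and for $i<k<j$ put $a_k=x_{ik}(s)$ and $c_k=x_{kj}(t)$. All these elements commute with each other, except that $a_kc_k=zc_ka_k$. Suppose that $z$ has an eigenvalue $\lambda\ne1$ in a unitary representation of dimension at most $D$. Choose a common eigenvector $\xi$ of the $a_k$ in that eigenspace. The vectors $(\prod_{k\in S}c_k)\xi$, for $S\subseteq\{i+1,\dots,j-1\}$, have distinct joint eigenvalues for the $a_k$. There are at least $2^b>D$ of them, a contradiction. This proves (4).

Divide $[n]$ into consecutive blocks of length $b$, the last possibly shorter. Then $G=N\rtimes K$, where $K$ is block diagonal and $N=1+I$, with $I$ the ring of strictly block upper triangular matrices.

We have $[N,N]\subseteq1+I^2$. A matrix in $I^2$ is supported on positions with $j-i>b$, and its entries are sums of products. Clearing entries one diagonal at a time writes every element of $1+I^2$ as a product of matrices from (4). Thus $G/N_D$ is a quotient of $(N/[N,N])\rtimes K$.

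Splitting off the last column of every block, repeatedly, shows that $K$ is obtained from the trivial group by at most $b-1$ split extensions with abelian kernel. By (F6),
$$
\delta_{G/N_D}(\beta)\ge\beta^{2^b}\ge\beta^{2D}.
$$
Corollary 9 applies with $r=1$.

**Part 2.** By Lemma 5(d), we may assume that $G$ is finite. Put $J=J(D)$ and $m=m(r,D)$, and let $P$ be a Sylow $2$-subgroup. Since $P^{[J]}\subseteq G^{[J]}$, the image $\overline P$ of $P$ in $\overline G=G/G^{[J]}$ has order at most $m$.

For each nonidentity element of $\overline P$, choose a normal subgroup of $\overline G$ of index at most $J$ that omits it. The intersection of these subgroups has index at most $J^m$. It is normal and meets a Sylow $2$-subgroup trivially, so it has odd order.

Pull this intersection back to $G$, and let $H$ be the image of the result in $G/N_D$. By Lemma 6, $H$ has an abelian normal subgroup of odd index. Its Sylow $2$-subgroup $S$ is therefore abelian and normal. By the Schur–Zassenhaus theorem, $H=S\rtimes O$ with $|O|$ odd. Squaring permutes $O$, so $M_O$ is the projection onto the $O$-fixed vectors and $\delta_O(\beta)\ge\beta^2$. Now (F6) and (F4) give
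$$
\delta_{G/N_D}(\beta)\ge\beta^4/J^m,
$$
and Corollary 9 applies.

In characteristic other than $2$, a finite $2$-subgroup of $\mathrm{GL}_n$ is conjugate, over the algebraic closure, to a group of monomial matrices. Its diagonal subgroup needs at most $n$ generators, and its permutation quotient has order at most $2^{n-1}$. So it is $2n$-generated.

**Part 3.** Let $G=\mathrm{GL}_n(Q)$. The group $\mathrm{SL}_n(Q)$ is perfect and has no proper subgroup of finite index. By Lemma 6, it lies in $N_D(G)$ for every $D$. Let $u$ be the projection of $1_Y$ onto the $\mathrm{SL}_n(Q)$-fixed vectors. Lemma 5(b), applied for every $D$, gives $L_G(Y)=\langle u,M_Gu\rangle$. Since $G/\mathrm{SL}_n(Q)$ is abelian, (F5) shows that this is at least $(\int u)^2=\mu(Y)^2$. ∎

## 6. Proof of Theorem 3

**Part 1.** Put $D=\lceil2/\varepsilon\rceil$, $G_0=G$ and $G_{i+1}=G_i^{[J(D)]}$. These subgroups are characteristic in $G$. A subgroup of index $t$ in an $r$-generated group is $rt$-generated. Hence Lemma 6 bounds $[G:G_i]$ in terms of $r$, $D$ and $i$.

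Let $Q_i$ be the projection onto the $[G_i,G_i]$-fixed vectors, and let $f=1_Y$. The projections $Q_i$ increase, so $\|(Q_{i+1}-Q_i)f\|_2^2\le1/D$ for some $i<D$. Take $H=G_i$ and decompose
$$
f=Q_if+(Q_{i+1}-Q_i)f+(I-Q_{i+1})f.
$$
The summands lie in orthogonal invariant subspaces, so their contributions to $\langle f,M_Hf\rangle$ add.

- The first contributes at least $\mu(Y)^2$, by (F5).
- The second contributes at least $-1/(2D)$, by Lemma 5(a).
- The third contributes at least $-1/D$, by Lemma 5(b), because $[G_{i+1},G_{i+1}]\subseteq N_D(H)$.

Thus $L_H(Y)\ge\mu(Y)^2-\varepsilon$.

**Part 2.** In each case there are normal subgroups $H_n$ of finite index such that, for every finite-dimensional unitary representation $\pi$ of $G$, the group $\pi(H_n)$ is abelian for all large $n$. To see this, use Lemma 6 and the fact that finitely many elements of $\pi(G)$ span its linear span. The choices are as follows.

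- If there are countably many normal subgroups of finite index, intersect the first $n$ of them.
- If conjugacy classes are finite, take the centralizer of the first $n$ classes. Its image under $\pi$ is eventually central.
- If $G=\bigoplus_iG_i$, take $H_n=G_1^{[n]}\times\dots\times G_n^{[n]}\times\bigoplus_{i>n}G_i$. For large $n$, the first $n$ factors have abelian images and the others have central images.

Next let $\pi$ be irreducible and infinite-dimensional, and let $H$ be normal of finite index $t$. We claim that $M_H=0$ in $\pi$. For a nonzero orthogonal projection $p$ commuting with $\pi(H)$, Schur's lemma gives
$$
\sum_{gH\in G/H}\pi(g)p\pi(g)^{-1}=\lambda(p)I,\qquad\lambda(p)\ge1.
$$
The function $\lambda$ is additive and $\lambda(I)=t$. So $\pi|_H$ is a sum of at most $t$ irreducible representations. None is finite-dimensional, since it would generate a finite-dimensional $G$-invariant subspace. The claim follows from (F2).

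Now let $v=1_Y-\mu(Y)$, and assume $v\neq 0$. Apply (F3) to $v/\|v\|_2$. For every $\omega$, the claim and (F5) show that $\langle\xi_\omega,M_{H_n}\xi_\omega\rangle\ge0$ for all large $n$. These quantities are bounded, so Fatou's lemma gives
$$
\liminf_nL_{H_n}(Y)=\mu(Y)^2+\liminf_n\langle v,M_{H_n}v\rangle\ge\mu(Y)^2.
$$

In both parts, positivity of $L_G(Y)$ follows from (F4). ∎

## 7. Proof of Theorem 4

Finite groups below act on themselves by left multiplication, with uniform measure.

**Part 1.** Let $n$ be odd, and let $Q_8$ be the quaternion group. The wreath product $Q_8^n\rtimes\mathbb Z/n\mathbb Z$ is $3$-generated and has derived length at most $3$, so it is a quotient of $G$. Choose $\sigma:Q_8\to\{\pm1\}$ with $\sigma(-y)=-\sigma(y)$. For small $\theta>0$, let
$$
Y=\Big\{y\in Q_8^n:\sum_i\sigma(y_i)\ge\theta n\Big\}.
$$

If $g\notin Q_8^n$, then $g^2\notin Q_8^n$, so $Y\cap g^2Y=\varnothing$. If $g$ is uniform in $Q_8^n$, each $g_i^2$ equals $-1$ with probability $3/4$ and $1$ otherwise. For an independent uniform $y\in Q_8^n$, the variables
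$$
\zeta_i=\tfrac12\big(\sigma(y_i)+\sigma(g_i^2y_i)\big)
$$
are independent, identically distributed and bounded, with mean $0$ and variance $1/4$. If both $y$ and $g^2y$ lie in $Y$, then $\sum_i\zeta_i\ge\theta n$.

By Cramér's theorem,
$$
\mu(Y)=e^{-n(I_1(\theta)+o(1))},\qquad L_G(Y)\le e^{-nI_2(\theta)},
$$
where $I_1(\theta)\sim\theta^2/2$ and $I_2(\theta)\sim2\theta^2$ as $\theta\to0$. Given $p<4$, fix $\theta$ with $I_2(\theta)>pI_1(\theta)$ and let $n\to\infty$.

**Part 2.** Let $V_n=\mathbb F_2^n$, and let $W_n$ be the $\mathbb F_2$-space of graphs on $[n]$. Define a group $\Gamma_n=V_n\times W_n$ by
$$
(v,w)(v',w')=\big(v+v',\ w+w'+(v_iv'_j)_{i<j}\big).
$$
Then $(v,w)^2=(0,K_v)$, where $K_v$ is the clique on the support of $v$. This square is nontrivial exactly when $v$ has weight at least $2$. The union $\Gamma=\bigcup_n\Gamma_n$ has class $2$ and exponent $4$.

Suppose that $\kappa>0$. Choose families $\mathcal F_n\subseteq W_n$ of density at least $\kappa$ with no clique differences, and put $A_n=V_n\times\mathcal F_n$. If $(0,w)\in A_nA_n^{-1}$, then $w\in\mathcal F_n+\mathcal F_n$. Hence
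$$
A_nA_n^{-1}\text{ contains no nontrivial square of }\Gamma.\tag{5}
$$

Let $e_1,e_2,\dots$ be the standard basis vectors. Put $g_n=(e_{n+1},0)$ and $A=\bigcup_nA_ng_n$. Since $(\Gamma_ng_n)$ is a left Følner sequence, $d_l^*(A)\ge\kappa$. Elements of different pieces $A_ng_n$ have different first coordinates, so their quotient is not a square. By (5), $AA^{-1}$ contains no nontrivial square.

Consequently, if $BB\subseteq AA^{-1}$, then $b^2=1$ for all $b\in B$. This forces
$$
|B\cap\Gamma_n|/|\Gamma_n|\le(n+1)2^{-n}\to0.
$$
By (T), applied along $(\Gamma_n)$, some $\Gamma$-system has a set $Y$ with $\mu(Y)\ge\kappa$ and $L_\Gamma(Y)=0$.

**Part 3.** Let $\Phi_0$ be free of rank $r$, and let $\Phi_{i+1}$ be generated by the squares in $\Phi_i$. If $n_i$ is the rank of $\Phi_i$, then $\Phi_i/\Phi_{i+1}\cong\mathbb F_2^{n_i}$. Schreier's formula gives $n_{i+1}=2^{n_i}(n_i-1)+1\ge2^{n_i}$. Hence $[\Phi_0:\Phi_k]\ge\operatorname{tow}_k(r)$.

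Define $\phi_i:\Phi_i\to\Gamma_{n_i+1}$ by sending the $j$th free generator to $(e_j+e_{n_i+1},0)$. For $g\in\Phi_i\setminus\Phi_{i+1}$, the first coordinate of $\phi_i(g)$ is nonzero and has even weight. So $\phi_i(g)^2\ne1$.

Choose a normal subgroup of finite index in $\Phi_0$ that is contained in $\Phi_k$ and in $\ker\phi_i$ for every $i<k$. Let $G$ be the quotient and $G_i$ the image of $\Phi_i$. Each $\phi_i$ descends to $G_i$.

For $i<k$, averaging gives $\gamma_i\in\Gamma_{n_i+1}$ such that $S_i=\phi_i^{-1}(A_{n_i+1}\gamma_i)$ has density at least $\kappa$ in $G_i$. Let $R_i$ be a set of representatives for the right cosets of $G_i$ in $G$, and put $Y_i=S_iR_i$. Then $Y_i$ has density at least $\kappa$ in $G$. By (5),
$$
Y_i\cap g^2Y_i=\varnothing\qquad\text{for all }g\in G_i\setminus G_{i+1}.
$$

Right translation preserves this property. Averaging over independent right translates gives $t_0,\dots,t_{k-1}$ such that $Y=\bigcap_{i<k}Y_it_i$ has density at least $\kappa^k$. Now $Y\cap g^2Y=\varnothing$ for every $g\notin G_k$, so
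$$
L_G(Y)\le\frac1{[G:G_k]}\le\frac1{\operatorname{tow}_k(r)}.
$$
This completes the proof. ∎
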